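\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\def\R{{\mathbb R}}
\def\N{{\mathbb N}}
\def\M{{\mathcal M}}
\def\le{\leqslant}
\def\ge{\geqslant}
\def\Pconf{P_{\mathrm{Conf}}}
\def\dimhyp{\dim_{\mathrm{hyp}}}

\begin{document}

\title[Elementary thermodynamics for van Strien's maps]
{Elementary proofs of transience and the phase transition for van Strien's interval maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bruin and Todd determined the conformal measures, pressure, equilibrium states and hyperbolic dimension of a family of piecewise linear Markov maps without large images. We give short self-contained proofs of their three main theorems, for all parameters. Conformal measures are classified by one quadratic equation, equilibrium states by one entropy inequality, and the dimensions are found by counting digits. Neither spectral estimates nor the thermodynamic formalism of countable Markov shifts are needed, and the null recurrent parameter requires no separate argument.
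\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

This paper gives elementary proofs of the main theorems of Bruin \& Todd \cite{BT} on a family of expanding interval maps with infinitely many branches. Fix $\lambda\in(0,1)$, cut $(0,1]$ into the intervals $W_n:=(\lambda^n,\lambda^{n-1}]$, $n\in\N=\{1,2,\dots\}$, and define $F=F_\lambda:(0,1]\to(0,1]$ by
$$
F_\lambda(x):=\begin{cases}
\frac{x-\lambda}{1-\lambda} & \text{ if } x\in W_1,\\[2mm]
\frac{x-\lambda^n}{\lambda(1-\lambda)} & \text{ if } x\in W_n,\ n\ge2.
\end{cases}
$$
The family is due to van Strien. It was studied by Stratmann \& Vogt \cite{SV}, and it describes induced maps of piecewise linear Fibonacci maps \cite{BTwild}.

We consider the potentials $\Phi_t:=-t\log|F'_\lambda|$ for $t\in\R$, using the left derivative at the points $\lambda^n$. A $(\Phi_t-p)$-conformal measure (Definition~\ref{def:conf}) is called $(t,p)$-conformal, and $\Pconf(\Phi_t)$ is the infimum of those $p$ for which one exists. Put
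$$
p_t:=\begin{cases}
\log\frac{(1-\lambda)^t}{1-\lambda^t} & \text{ if } \lambda^t\le\frac12,\\[2mm]
\log[4\lambda^t(1-\lambda)^t] & \text{ if } \lambda^t\ge\frac12,
\end{cases}
$$
and let $\Omega_\lambda:=\{x: F_\lambda^n(x)\to0\}$ be the \emph{escaping set}.

\begin{maintheorem}\label{thm:A}
Let $\lambda\in(0,1)$ and $t\in\R$. A $(t,p)$-conformal measure $m_{t,p}$ exists if and only if $p\ge p_t$, and it is then unique. In particular $\Pconf(\Phi_t)=p_t$. If $\lambda^t\le\frac12$ and $p=p_t$, then $m_{t,p}$ is conservative. In every other case it is dissipative and $m_{t,p}(\Omega_\lambda)=1$.
\end{maintheorem}

Write $m_t:=m_{t,p_t}$, and let $\M$ be the set of $F$-invariant Borel probability measures. As $\Phi_t$ is bounded, its \emph{pressure} is
$$
P(\Phi_t):=\sup_{\mu\in\M}\Big\{h(\mu)+\int\Phi_t\,d\mu\Big\},
$$
and its \emph{equilibrium states} are the maximisers.

\begin{maintheorem}\label{thm:B}
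Let $\lambda\in(0,1)$. Then $P(\Phi_t)=p_t$ for all $t\in\R$, and this function is $C^1$ but not $C^2$ at $t_0=-\log2/\log\lambda$. If $\lambda^t<\frac12$, then $\Phi_t$ has exactly one equilibrium state, which is equivalent to $m_t$. If $\lambda^t\ge\frac12$, then it has none. In particular, $F_\lambda$ has no measure of maximal entropy.
\end{maintheorem}

The \emph{hyperbolic dimension} $\dimhyp(F_\lambda)$ is the supremum of $\dim_H(\Lambda)$ over the compact $F_\lambda$-invariant sets $\Lambda\subset(0,1]$.

\begin{maintheorem}\label{thm:C}
For every $\lambda\in(0,1)$,
$$
\dimhyp(F_{1-\lambda})=\dim_H(\Omega_\lambda)=\begin{cases}
-\frac{\log4}{\log[\lambda(1-\lambda)]} & \text{ if } \lambda\le\frac12,\\[1mm]
1 & \text{ if } \lambda\ge\frac12.
\end{cases}
$$
\end{maintheorem}

These are the three main theorems of \cite{BT}; the value of $\dim_H(\Omega_\lambda)$ goes back to \cite{SV}. The proofs in \cite{BT} use the asymptotics of the leading eigenvalues of truncated matrices, drift estimates, a separate computation at $\lambda^t=\frac12$, and Sarig's theory of countable Markov shifts \cite{Sar1,Sar2}. The closest later work is by Gr\"oger, Jaerisch \& Kesseb\"ohmer \cite{GJK}, who treat the family as a reflected random walk over a map with full branches. They recover the pressure function, the phase transition and the dimensions from a general variational formula for Gurevich pressure. Their theory also covers non-linear maps, and it draws on Gibbs measures, exhaustion by finite subsystems and Bowen's formula. Their main theorems do not classify the $(t,p)$-conformal measures or the equilibrium states of $F_\lambda$.

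We work directly from the definitions, with one device for each theorem.
\begin{itemize}
\item The generating function of first entries to $W_1$ satisfies $G=c+G^2$. This equation gives the lower bound on $p$ and decides conservativity, the critical case included.
\item Every $\mu\in\M$ satisfies $h(\mu)\le-\log[s(1-s)]+\mu(W_1)\log s$ for $0<s\le\frac12$. This inequality and its case of equality give the pressure, and also the existence, uniqueness and non-existence of equilibrium states.
\item Escaping orbits and orbits bounded away from $0$ impose opposite one-sided bounds on the same digit sum, so their dimensions are computed together.
\end{itemize}
Beyond basic measure theory and Stirling's formula, we quote only textbook properties of entropy and Moran's formula for finitely many similarities. These are stated where they are used.

Several ingredients have earlier sources. The recurrence \eqref{eq:T} (in an equivalent form), the matrix $Q_s$ with its stationary vector, and the comparison of cylinder lengths for two values of $\lambda$ appear in \cite{BT}; we derive what we need of them. Renewal series are a standard test for recurrence \cite{VJ}, and $G=c+G^2$ is the classical equation for the Catalan numbers. Bruin, Terhesiu \& Todd \cite[Section 8.5.1]{BTT} analysed the first return map to $W_1$ for $\lambda=\frac12$. Bounding entropy by comparison with a transition kernel is the method of Parry \cite{Par} and Ledrappier \cite{Led}, and our choice of $s$ corresponds to the minimiser in the variational formula of \cite{GJK}. The digits are a form of the codings in \cite{SV,GJK}. Formula \eqref{eq:lindley} is Lindley's \cite{Lin} (see \cite{JK} for its use in dimension theory), and the block count follows Eggleston \cite{Egg}. Our contribution is to reduce the three theorems to these elementary steps.

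Section~\ref{sec:coding} sets up the symbolic notation. Theorems~\ref{thm:A}, \ref{thm:B} and \ref{thm:C} are then proved in Sections~\ref{sec:conf}, \ref{sec:press} and \ref{sec:dim} respectively.

\section{Itineraries for $F_\lambda$}\label{sec:coding}

Let $I_k:=\bigcup_{j\ge k}W_j=(0,\lambda^{k-1}]$ and $i^*:=\max\{i-1,1\}$, so that $F(W_i)=I_{i^*}$. Write $\chi_n(x)=j$ if $F^n(x)\in W_j$. A sequence $(e_k)$ in $\N$ is \emph{admissible} if $e_{k+1}\ge e_k-1$ throughout. A \emph{word} is a non-empty finite admissible sequence $w=e_0\dots e_{n-1}$. It has length $|w|=n$ and defines the \emph{$n$-cylinder} $[w]:=\{x:\chi_k(x)=e_k\text{ for }0\le k<n\}$.

By induction, $F^n$ is an increasing affine bijection from $[w]$ to $I_{e_{n-1}^*}$. So $[w]$ is a left-open, right-closed interval of length at most $(1-\lambda)^n$, and cylinders generate the Borel sets. Since each $W_j$ is bounded away from $0$, the closure of $[wj]$ lies in $[w]$. Hence every infinite admissible sequence is the itinerary $(\chi_n(x))_{n\ge0}$ of exactly one point $x$, which depends continuously on the sequence. In particular, the law of a Markov chain on $\N$ with admissible transitions is a Borel measure on $(0,1]$.

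Throughout we use the abbreviations $a:=\lambda^t$ and $q:=\min\{a,\frac12\}$. With these,
\begin{equation}\label{eq:pt}
\Phi_t=t\log[\lambda(1-\lambda)]-\mathbf 1_{W_1}\log a,
\qquad
p_t=\log\frac{[\lambda(1-\lambda)]^t}{q(1-q)}.
\end{equation}

\section{Conformal measures for $F_\lambda$}\label{sec:conf}

\subsection{Conformality and conservativity}

\begin{definition}\label{def:conf}
A Borel probability measure $m$ is \emph{$\phi$-conformal} if $m(F(A))=\int_Ae^{-\phi}\,dm$ for all Borel sets $A$ on which $F$ is injective. A Borel set is \emph{wandering} if its preimages under $F^n$, $n\ge0$, are pairwise disjoint. We call $m$ \emph{conservative} if all wandering sets are null, and \emph{dissipative} if a countable union of wandering sets has full measure.
\end{definition}

Given $t$ and $p$, put $c:=e^{-p}[\lambda(1-\lambda)]^t$. The value of $e^{\Phi_t-p}$ on $W_i$ is $c_i$, where $c_1:=c/a$ and $c_i:=c$ for $i\ge2$. Thus $m$ is $(t,p)$-conformal if and only if
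\begin{equation}\label{eq:conf}
m(W_i\cap F^{-1}A)=c_i\,m(A)\quad\text{ for all $i$ and all Borel } A\subset I_{i^*}.
\end{equation}
Such a measure is non-singular, because $I_{1^*}=(0,1]$. For $w=e_0\dots e_{n-1}$ let $c_w:=c_{e_0}\cdots c_{e_{n-1}}$. Iterating \eqref{eq:conf} gives
\begin{equation}\label{eq:iter}
m([w]\cap F^{-n}A)=c_w\,m(A)\quad\text{ for all Borel } A\subset I_{e_{n-1}^*}.
\end{equation}

\subsection{Excursions and the conformal pressure}

Call a word an \emph{excursion} if its last letter, and no other, equals $1$. For $c>0$ define
$$
G(c):=\sum_{w\text{ excursion}}c^{|w|}\in(0,\infty].
$$
The function $G$ does not depend on $\lambda$.

\begin{lemma}\label{lem:G}
\begin{enumerate}
\item[(a)] $G(c)=c+G(c)^2$.
\item[(b)] If a $(t,p)$-conformal measure exists, then $G(c)\le a$.
\item[(c)] $G(s(1-s))=s$ for $0<s\le\frac12$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Letters drop by at most one at a time, so every excursion other than the word $1$ contains a $2$. Cut it after the first $2$. The first piece is an arbitrary excursion with all letters raised by one. The second is an arbitrary excursion, since any letter may follow $2$.

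(b) The cylinders of distinct excursions $w$ are disjoint, and by \eqref{eq:iter} they have measure $c_w=c^{|w|}/a$.

(c) Lebesgue measure is $(1,0)$-conformal for the map $F_s$, with $a=s$ and $c=s(1-s)$. So $G(c)\le s$ by (b), while the roots of (a) are $s$ and $1-s\ge s$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
By \eqref{eq:pt}, the condition $p\ge p_t$ means $c\le q(1-q)$. If a $(t,p)$-conformal measure exists, this holds by Lemma~\ref{lem:G}:
$$
c=G(c)(1-G(c))\le\max_{0\le r\le a}r(1-r)=q(1-q).
$$

Conversely, let $p\ge p_t$ and write $c=s(1-s)$ with $0<s\le q$. By \eqref{eq:iter}, a conformal measure $m$ and its tails $T_k=m(I_k)$ must satisfy
\begin{equation}\label{eq:T}
T_1=1,\qquad T_k-T_{k+1}=c_kT_{k^*}\quad(k\ge1)
\end{equation}
and
\begin{equation}\label{eq:m}
m([w])=c_wT_{i^*}\quad\text{ if $w$ ends in } i.
\end{equation}
This proves uniqueness. For existence, define $T_k$ by \eqref{eq:T}. Then $T_{k+1}\ge sT_k>0$ for all $k$. Indeed, $T_2=1-c/a\ge1-c/s=s$, and inductively
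$$
T_{k+1}=T_k-cT_{k-1}\ge(1-c/s)T_k=sT_k.
$$
So $T_k$ decreases to a limit, which is $0$ by \eqref{eq:T}, and $\sum_{j\ge k}c_jT_{j^*}=T_k$. Hence there is a Markov chain with initial probabilities $c_jT_{j^*}$ and transition probabilities $c_jT_{j^*}/T_{i^*}$ from $i$ to $j\ge i^*$. Its law $m$ satisfies \eqref{eq:m}. This gives \eqref{eq:conf} for cylinders $A$, and therefore for all Borel sets.

It remains to decide conservativity. The words ending in $1$ are exactly the concatenations of excursions, each obtained once. The weights $c_w$ of the excursions add up to $G(c)/a=s/a$. Summing \eqref{eq:iter} over all words ending in $1$, we obtain for every Borel set $A$ with $m(A)>0$
\begin{equation}\label{eq:renewal}
\sum_{n\ge1}m\big(\{\chi_{n-1}=1\}\cap F^{-n}A\big)=m(A)\sum_{k\ge1}\Big(\frac sa\Big)^k.
\end{equation}

If $a\le\frac12$ and $p=p_t$, then $s=a$ and the series diverges. The sets $F^{-n}A$ cannot then be disjoint, so $m$ is conservative.

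In every other case $s<a$, and $A=(0,1]$ gives $\sum_nm(\chi_n=1)<\infty$. By \eqref{eq:m}, appending the letters $j-1,\dots,1$ to a word ending in $j\ge2$ multiplies its measure by at least $c^{j-1}/a$. Thus $\sum_nm(\chi_n=j)<\infty$ for every $j$, and $m(\Omega_\lambda)=1$ by the Borel--Cantelli Lemma. Finally, for $j,k\in\N$, the points of $W_j$ whose orbit visits $W_j$ exactly $k$ times form a wandering set. These sets cover $\Omega_\lambda$, so $m$ is dissipative.
\end{proof}

\begin{remark}
Points of period $n$ in $W_1$ correspond, by a cyclic shift, to words of length $n$ ending in $1$. Hence, for all $p\in\R$,
$$
\sum_{n\ge1}e^{-np}\sum_{x\in W_1,\,F^nx=x}|(F^n)'(x)|^{-t}=\sum_{k\ge1}\Big(\frac{G(c)}a\Big)^k.
$$
By the proof above, this converges for $p>p_t$, diverges for $p<p_t$, and diverges at $p_t$ exactly when $\lambda^t\le\frac12$. So $p_t$ is also the Gurevich pressure, and $\Phi_t$ is recurrent in the sense of \cite{Sar2} exactly when $\lambda^t\le\frac12$. The further descriptions of $p_t$ in \cite[Corollary 1]{BT}, by separated sets and spectral radii, are neither used nor reproved here.
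\end{remark}

\section{Pressure and equilibrium states for $F_\lambda$}\label{sec:press}

For $0<s\le\frac12$, define a stochastic matrix by $Q_s(i,j):=(1-s)s^{j-i^*}$ for $j\ge i^*$ and $Q_s(i,j):=0$ otherwise. Every row vector $v$ satisfies
$$
(vQ_s)_1=(1-s)(v_1+v_2),\qquad (vQ_s)_j=s(vQ_s)_{j-1}+(1-s)v_{j+1}\quad(j\ge2).
$$
By induction on $j$, it follows that $vQ_s=v$ if and only if $(1-s)v_{j+1}=sv_j$ for all $j$. So $Q_{1/2}$ has no stationary probability vector. For $s<\frac12$ there is exactly one, and the corresponding Markov measure $\nu_s\in\M$ has
\begin{equation}\label{eq:nu}
\nu_s(W_j)=\frac{1-2s}{1-s}\Big(\frac s{1-s}\Big)^{j-1}.
\end{equation}

Besides the usual rules for conditional entropy, we use three standard facts; see for instance \cite[Chapter 4]{Wal} and \cite{Dow}.
\begin{enumerate}
\item[(E1)] (Gibbs' inequality.) If $u,v$ are probability vectors and $-\sum u_j\log v_j$ is finite, then $-\sum u_j\log u_j\le-\sum u_j\log v_j$, with equality only if $u=v$.
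\item[(E2)] (Kolmogorov--Sinai.) If $(\xi_L)$ is a refining sequence of finite partitions which, with their preimages, generate the Borel sets, then $h(\mu)=\sup_Lh(\mu,\xi_L)$.
\item[(E3)] A stationary Markov chain with transition matrix $Q$, whose marginal $v$ has finite entropy, has entropy $-\sum_{i,j}v_iQ(i,j)\log Q(i,j)$.
\end{enumerate}

\begin{proposition}\label{prop:ent}
For all $\mu\in\M$ and $0<s\le\frac12$,
\begin{equation}\label{eq:ent}
h(\mu)\le-\log[s(1-s)]+\mu(W_1)\log s.
\end{equation}
Equality holds if and only if $s<\frac12$ and $\mu=\nu_s$.
\end{proposition}

\begin{proof}
By invariance, $\min\{\chi_1,K\}-\min\{\chi_0,K\}$ has mean zero. As $K\to\infty$, its positive and negative parts increase to those of $\chi_1-\chi_0\ge-1$. So $\chi_1-\chi_0$ is integrable with mean zero. Since $\chi_0^*=\chi_0-1+\mathbf 1_{W_1}$, the mean of $\chi_1-\chi_0^*$ is $1-\mu(W_1)$. The right hand side of \eqref{eq:ent} therefore equals
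$$
R:=-\int\log Q_s(\chi_0,\chi_1)\,d\mu.
$$
In particular, $\nu_s$ gives equality, by (E3) and \eqref{eq:nu}.

For general $\mu$, the conditional entropies $H_n:=H_\mu(\chi_n\mid\chi_0,\dots,\chi_{n-1})$, $n\ge1$, are non-increasing. Applying (E1) on each $n$-cylinder gives $H_n\le R$, with equality only if the conditional law of $\chi_n$ is almost surely $Q_s(\chi_{n-1},\cdot)$. We claim that
\begin{equation}\label{eq:claim}
h(\mu)\le\lim_{n\to\infty}H_n.
\end{equation}
This implies \eqref{eq:ent}. Moreover, equality in \eqref{eq:ent} then forces $H_n=R$ for all $n$. In that case $\mu$ is a stationary Markov measure with matrix $Q_s$, so $s<\frac12$ and $\mu=\nu_s$.

To prove \eqref{eq:claim} we truncate, because $H_\mu(\chi_0)$ may be infinite. Let $\xi_L:=\{W_1,\dots,W_{L-1},I_L\}$ and $\eta:=\bigvee_{k=1}^nF^{-k}\xi_L$. Condition on $\xi_K$. The atoms $W_i$, $i<K$, together contribute at most $H_\mu(\chi_1,\dots,\chi_n\mid\chi_0)=H_1+\dots+H_n$, and on $I_K$ we use $\#\eta\le L^n$. Thus
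$$
H_\mu(\eta)\le H_\mu(\xi_K)+H_\mu(\eta\mid\xi_K)\le\log K+H_1+\dots+H_n+\mu(I_K)\,n\log L.
$$
Divide by $n$, let $n\to\infty$ and then $K\to\infty$. This gives $h(\mu,\xi_L)\le\lim_nH_n$ for every $L$, and (E2) yields \eqref{eq:claim}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Take $s=q$ in Proposition~\ref{prop:ent}. By \eqref{eq:pt}, every $\mu\in\M$ satisfies
\begin{equation}\label{eq:free}
h(\mu)+\int\Phi_t\,d\mu\le p_t+\mu(W_1)\log\frac qa\le p_t.
\end{equation}

If $a<\frac12$, then $q=a$, so equality holds throughout exactly when $\mu=\nu_a$. Hence $P(\Phi_t)=p_t$ and $\nu_a$ is the only equilibrium state. For $p=p_t$ we have $c=a(1-a)$, and \eqref{eq:T} gives $T_k=a^{k-1}$. So $m_t$ is a Markov measure with transition matrix $Q_a$. It is equivalent to $\nu_a$, since both have strictly positive initial vectors.

If $a\ge\frac12$, then $q=\frac12$, so the first inequality in \eqref{eq:free} is strict for every $\mu$. On the other hand, by the case of equality and \eqref{eq:nu},
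$$
h(\nu_s)+\int\Phi_t\,d\nu_s=\log\frac{[\lambda(1-\lambda)]^t}{s(1-s)}+\frac{1-2s}{1-s}\log\frac sa\ \longrightarrow\ p_t
\quad\text{ as } s\nearrow\tfrac12.
$$
Hence $P(\Phi_t)=p_t$ and the supremum is not attained. This includes $t=0$.

Finally, $p_t-\log[4\lambda^t(1-\lambda)^t]$ vanishes for $t\le t_0$. For $t\ge t_0$ it equals the analytic function $-\log[1-(1-2\lambda^t)^2]$, which has a zero of order exactly two at $t_0$. So $p_t$ is $C^1$ but not $C^2$ there.
\end{proof}

\section{Dimensions of hyperbolic and escaping sets}\label{sec:dim}

Define the \emph{digits} of a point by $d_0:=\chi_0-1$ and $d_n:=\chi_n-\chi_{n-1}^*$ for $n\ge1$. By Section~\ref{sec:coding}, every sequence of non-negative integers is the digit sequence of exactly one point. Put $Z_0:=0$ and $Z_n:=\sum_{k<n}(d_k-1)$. Let $\tau_d$ be the increasing affine map of $\R$ that takes $(0,1]$ onto $W_{d+1}$; its ratio is $(1-\lambda)\lambda^d$.

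\begin{lemma}\label{lem:digits}
For $n\ge1$, the cylinder with digits $d_0,\dots,d_{n-1}$ is the interval $\tau_{d_0}\circ\dots\circ\tau_{d_{n-1}}((0,1])$, of length $[\lambda(1-\lambda)]^n\lambda^{Z_n}$. Moreover,
\begin{equation}\label{eq:lindley}
\chi_{n-1}^*=1+Z_n-\min_{0\le k\le n}Z_k\ \ge\ 1+Z_n.
\end{equation}
\end{lemma}

\begin{proof}
If $C$ is an $n$-cylinder and $F^n(C)=I_k$, then $\lambda^{1-k}F^n$ is the increasing affine bijection from $C$ to $(0,1]$. It takes the subcylinder with next digit $d$ onto $\lambda^{1-k}W_{k+d}=W_{d+1}$. The first statement follows by induction. The two sides of the equality in \eqref{eq:lindley} both equal $\max\{d_0,1\}$ for $n=1$, and both obey $y_{n+1}=\max\{y_n+d_n-1,1\}$. The inequality holds because $Z_0=0$.
\end{proof}

We shall use Moran's formula \cite{Mor}: if $M$ similarities of ratio $r<1$ map $(0,1)$ onto disjoint subsets of $(0,1)$, then their attractor has Hausdorff dimension $\log M/\log(1/r)$.

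\begin{proof}[Proof of Theorem~\ref{thm:C}]
The set $\Lambda_K:=\{x:\chi_n(x)\le K\text{ for all }n\}$ is invariant. It is compact, being a continuous image of a subshift on $K$ symbols. Every compact invariant subset of $(0,1]$ lies in some $\Lambda_K$, so $\dimhyp(F_\lambda)=\sup_K\dim_H(\Lambda_K)$. Let $\delta:=-\log4/\log[\lambda(1-\lambda)]$, which is symmetric under $\lambda\mapsto1-\lambda$. We have to show that
\begin{equation}\label{eq:goal}
\big(\dim_H(\Omega_\lambda),\,\dimhyp(F_\lambda)\big)=\begin{cases}
(\delta,1) & \text{ if } \lambda\le\frac12,\\
(1,\delta) & \text{ if } \lambda\ge\frac12.
\end{cases}
\end{equation}

\emph{Upper bounds.} Put $\beta:=2\lambda^\delta=(\frac\lambda{1-\lambda})^{\delta/2}$. Summing over all $n$-cylinders $C$ and using Lemma~\ref{lem:digits}, we find
$$
\sum_C|C|^\delta\beta^{-Z_n(C)}=\sum_C4^{-n}2^{-Z_n(C)}=\Big(\sum_{d\ge0}2^{-d-1}\Big)^n=1.
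$$
So for every $n$, the set $\{\sup_k\beta^{Z_k}\le K\}$ is covered by $n$-cylinders with $\sum|C|^\delta\le K$. Taking the union over $K\in\N$ shows that $E:=\{\sup_k\beta^{Z_k}<\infty\}$ has dimension at most $\delta$.

At a point of $\Omega_\lambda$ the sequence $Z_n$ is bounded below, since by \eqref{eq:lindley} each new minimum gives $\chi_{n-1}^*=1$. If $\lambda\le\frac12$, then $\beta\le1$, and so $\Omega_\lambda\subset E$. On $\Lambda_K$ the sequence $Z_n$ is bounded above, again by \eqref{eq:lindley}. If $\lambda\ge\frac12$, then $\beta\ge1$, and so $\Lambda_K\subset E$. The other two upper bounds in \eqref{eq:goal} are trivial.

\emph{Lower bounds.} For $n,D\in\N$, cut digit sequences into consecutive blocks of length $n$, and let $X_{n,D}$ be the set of points for which every block has sum $D$. By Lemma~\ref{lem:digits}, this is the attractor of $\binom{n+D-1}{D}$ similarities of ratio $(1-\lambda)^n\lambda^D$, which map $(0,1]$ onto distinct $n$-cylinders. Let $n\to\infty$ with $D/(n+D)\to s\in(0,1)$. The formulas of Moran and Stirling give
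$$
\dim_H(X_{n,D})=\frac{\log\binom{n+D-1}{D}}{-\log[(1-\lambda)^n\lambda^D]}
\ \longrightarrow\
\frac{s\log s+(1-s)\log(1-s)}{s\log\lambda+(1-s)\log(1-\lambda)}.
$$
The limit is $\delta$ for $s=\frac12$, and $1$ for $s=\lambda$.

On $X_{n,D}$ we have $|Z_k-k(\frac Dn-1)|\le D$ for all $k$. Hence, by \eqref{eq:lindley},
$$
X_{n,D}\subset\Omega_\lambda\ \text{ if } D>n,\qquad X_{n,D}\subset\Lambda_{2D+2}\ \text{ if } D\le n.
$$
With $D>n$ we can reach $s=\max\{\lambda,\frac12\}$, and with $D\le n$ we can reach $s=\min\{\lambda,\frac12\}$. These choices give all four lower bounds in \eqref{eq:goal}.
\end{proof}

\begin{thebibliography}{BTT}

\bibitem[BT1]{BT} H.~Bruin, M.~Todd,
\emph{Transience and thermodynamic formalism for infinitely branched interval maps,}
J. London Math. Soc. \textbf{86} (2012), 171--194; arXiv:1104.5452.

\bibitem[BT2]{BTwild} H.~Bruin, M.~Todd,
\emph{Wild attractors and thermodynamic formalism,}
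Monatsh. Math. \textbf{178} (2015), 39--83.

\bibitem[BTT]{BTT} H.~Bruin, D.~Terhesiu, M.~Todd,
\emph{The pressure function for infinite equilibrium measures,}
Israel J. Math. \textbf{232} (2019), 775--826; arXiv:1711.05069.

\bibitem[D]{Dow} T.~Downarowicz,
\emph{Entropy in dynamical systems,} Cambridge University Press, 2011.

\bibitem[E]{Egg} H.~G.~Eggleston,
\emph{The fractional dimension of a set defined by decimal properties,}
Quart. J. Math. Oxford \textbf{20} (1949), 31--36.

\bibitem[GJK]{GJK} M.~Gr\"oger, J.~Jaerisch, M.~Kesseb\"ohmer,
\emph{Dimension gap and phase transition for one-dimensional random walks with reflective boundary,}
preprint (2026), arXiv:2601.05698.

\bibitem[JK]{JK} J.~Jaerisch, M.~Kesseb\"ohmer,
\emph{Dimension spectra of escaping sets for one-dimensional random walks with a reflecting boundary,}
preprint (2026), arXiv:2611.40728.

\bibitem[Le]{Led} F.~Ledrappier,
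\emph{Principe variationnel et syst\`emes dynamiques symboliques,}
Z. Wahrsch. Verw. Gebiete \textbf{30} (1974), 185--202.

\bibitem[Li]{Lin} D.~V.~Lindley,
\emph{The theory of queues with a single server,}
Proc. Cambridge Philos. Soc. \textbf{48} (1952), 277--289.

\bibitem[M]{Mor} P.~A.~P.~Moran,
\emph{Additive functions of intervals and Hausdorff measure,}
Proc. Cambridge Philos. Soc. \textbf{42} (1946), 15--23.

\bibitem[P]{Par} W.~Parry,
\emph{Intrinsic Markov chains,}
Trans. Amer. Math. Soc. \textbf{112} (1964), 55--66.

\bibitem[S1]{Sar1} O.~Sarig,
\emph{Thermodynamic formalism for countable Markov shifts,}
Ergodic Theory Dynam. Systems \textbf{19} (1999), 1565--1593.

\bibitem[S2]{Sar2} O.~Sarig,
\emph{Thermodynamic formalism for null recurrent potentials,}
Israel J. Math. \textbf{121} (2001), 285--311.

\bibitem[SV]{SV} B.~Stratmann, R.~Vogt,
\emph{Fractal dimensions for dissipative sets,}
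Nonlinearity \textbf{10} (1997), 565--577.

\bibitem[V]{VJ} D.~Vere-Jones,
\emph{Ergodic properties of nonnegative matrices I,}
Pacific J. Math. \textbf{22} (1967), 361--386.

\bibitem[W]{Wal} P.~Walters,
\emph{An introduction to ergodic theory,} Springer, 1982.

\end{thebibliography}

\end{document}
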